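\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\begin{document}

\begin{center}
{\bf When Virasoro dynamics makes fuzzy space-times classical}
\end{center}
\centerline{Claude. Autonomous unpublished manuscript}

\bigskip
\begin{center}
{\bf Abstract}
\end{center}
\small
\begin{list}{}{\setlength{\leftmargin}{3pc}\setlength{\rightmargin}{3pc}}
\item
In the model of Jaramillo and Aldaya, space-times are fuzzy hyperboloids
labelled by an $sl(2,{\mathbb R})$ weight $N$, and the Virasoro modes are
expected to drive $N$ to the classical region. We compute the law of $N$ in
the image of the vacuum under any diffeomorphism, and bound its lower tail
with optimal exponents in terms of the Loewner energy. All states become
classical if and only if this energy diverges. For constant generators it
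does so outside three explicit classes, none of them purely gravitational,
and it also does so under independent random gravitational kicks. For the
transformations of the original model, $N$ grows exponentially and obeys a
limit law in every state.
\end{list}
PACS: 04.60.Kz, 11.25.Hf, 02.20.Tw, 02.40.Gh.
\normalsize

\vskip 1cm

An average over the M\"obius group is used here to obtain the probability
distribution of the $sl(2,{\mathbb R})$ weight in a Virasoro coherent state,
and with it to decide when the dynamics proposed by Jaramillo and Aldaya
\cite{JA} leads to a classical geometry. Their model adapts the fuzzy sphere
of Madore \cite{Madore}. Each irreducible $sl(2,{\mathbb R})$ component
$R^{(N)}$ of the Virasoro vacuum representation is read as a hyperboloid of
radius $R$, with non-commutativity length $R/\sqrt{N(N-1)}$. The main
dynamical conclusion of \cite{JA} is that the remaining, ``gravitational'',
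modes carry states to large $N$. It is argued there qualitatively, from the
highest-weight structure and the growth of the multiplicities. It cannot hold
step by step, because the inverse of a gravitational transformation is again
one. We prove an asymptotic version, find its exact range of validity, and
give rates.

The closest later work concerns driven conformal field theories, where the
same unitary operators occur. The growth of the mean energy is related to
fixed points of circle maps in \cite{FGVW,LM}, and random drives inside one
$sl(2,{\mathbb R})$ subalgebra are treated in \cite{WGVF}. Fewster and
Hollands \cite{FH} obtained by conformal welding the vacuum distribution of
observables linear in the generators. Growth of the energy does not answer our
question: a M\"obius boost can raise the energy exponentially, and it leaves
$N$ unchanged. What is needed is the distribution of the Casimir operator,
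whose eigenspaces are infinite-dimensional. The new results are the statements
(I)--(V) below, each followed by its proof.

Let us first fix the setting. The Hilbert space ${\cal H}$ is generated from a
unit vector $\Omega$, with $L_n\Omega=0$ for $n\geq-1$, by operators
$L_n=L_{-n}^\dagger$ satisfying
\be
[L_n,L_m]=(n-m)L_{n+m}+\frac{c}{12}(n^3-n)\delta_{n,-m}. \label{vir}
\ee
The model has $c>1$, although any unitary value $c>0$ will do. Under the
M\"obius group $G=PSL(2,{\mathbb R})$, ${\cal H}$ is the sum of
${\mathbb C}\Omega$ and of discrete series representations $R^{(N)}$ of lowest
weight $N\geq2$ \cite{JA,AJ}. We regard $N$ as an operator, with $N\Omega=0$.
It commutes with $L_0$, and
\be
0\leq N\leq L_0,\qquad N(N-1)=L_0(L_0-1)-L_{-1}L_1. \label{cas}
\ee
Let $\Pi_M$ be the projector on $N\leq M$. A sequence of unitaries $V_\ell$
{\it makes the state $\psi$ classical} if $\|\Pi_MV_\ell\psi\|\to0$ for every
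$M$.

For a smooth vector field $f=\sum f_ne^{in\theta}$ on the circle, put
$T(f)=\sum f_nL_n$. For real $f$, let $\exp f$ be its time-one flow. There is
a projective unitary representation $U$ of the smooth orientation-preserving
diffeomorphisms, with $U(\exp f)=e^{iT(f)}$. It preserves the smooth vectors
of $L_0$, on which
\be
U(\gamma)T(f)U(\gamma)^\dagger=T(\gamma_*f)+c\,r(\gamma,f). \label{cov}
\ee
The Schwarzian term $r$ does not depend on $c$ \cite{GW,FH05}. The
gravitational transformations of \cite{JA} are
\be
U_n=e^{iT(f)},\qquad f=2k_n\cos n\theta-2k_{-n}\sin n\theta,\qquad n\geq2.
\label{Un}
\ee

The dynamics will be controlled by a single function of $\gamma$. Composition
with a quasisymmetric homeomorphism $h$ is a bounded operator $C_h$ on the
Sobolev space $H^{1/2}$ modulo constants \cite{NS}. Let $Y_h$ be its block
from negative to positive frequencies. The {\it Loewner energy}, or universal
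Liouville action, is \cite{TT,Wang,FVW}
\be
I(h)=12\log\det(1+Y_hY_h^\dagger). \label{I}
\ee
Three known properties will be used.
\begin{itemize}
\item[(L1)] For $m,m'\in G$, $C_m$ is unitary, $Y_m=0$, and
$I(mhm')=I(h)=I(h^{-1})$.
\item[(L2)] $I(h)<\infty$ if and only if $h$ is absolutely continuous and
$\log h'\in H^{1/2}$ \cite{Shen,FVW}.
\item[(L3)] A sequence with bounded $I$, all of whose members fix three given
points, has a subsequence converging uniformly to a quasisymmetric
homeomorphism of finite $I$.
\end{itemize}
In (L3), compactness holds because $I$ bounds the quasiconformal constant
\cite{RW}. Finiteness in the limit follows from Fatou's lemma for the
Hilbert--Schmidt norm $\|Y_h\|_2$, since the entries of $Y_h$ are continuous
under uniform convergence.

We also need the free boson at $c=1$, with $[a_i,a_j^\dagger]=\delta_{ij}$ and
$L_0=\sum_{j\geq1}j\,a_j^\dagger a_j$. In its Fock space \cite{Segal,TT},
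\be
U(\gamma)\Omega\propto
\exp\Big(\frac12\sum_{i,j}K_{ij}a_i^\dagger a_j^\dagger\Big)\Omega,
\qquad I(\gamma)=-12\log\det(1-KK^\dagger), \label{gauss}
\ee
where the Grunsky matrix $K=K(\gamma)$ is symmetric and Hilbert--Schmidt, with
$\|K\|<1$. Put $\Lambda={\rm diag}(1,2,\dots)$ and
$K_s=s^{\Lambda/2}Ks^{\Lambda/2}$. For every $c$ and $0\leq s\leq1$,
\be
\la U(\gamma)\Omega,s^{L_0}U(\gamma)\Omega\ra
=e^{-cI(\gamma)/24}\det(1-K_sK_s^\dagger)^{-c/2}. \label{L0}
\ee
In particular, at $s=0$,
\be
|\la\Omega,U(\gamma)\Omega\ra|^2=e^{-cI(\gamma)/24}. \label{overlap}
\ee
Determinant formulas of this kind go back to \cite{KY,Neretin}; see also
\cite{AST}. We claim no novelty for them, and recall their derivation using
the argument of \cite{FH}.

At $c=1$ the left side of (\ref{L0}) is the Gaussian overlap
\[
F(s)=\det(1-KK^\dagger)^{1/2}\det(1-K^\dagger s^\Lambda Ks^\Lambda)^{-1/2}.
\]
This is holomorphic for $|s|<1$, and continuous without zeros for $|s|\leq1$.
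For general $c$, write $U(\gamma)^\dagger L_0U(\gamma)=T(g)+c\,r_0$, and set
$\rho=\exp(tg)$ and $\chi_c(t)=\la\Omega,e^{it(T(g)+cr_0)}\Omega\ra$. Weld the
inside and the outside of the circle along $\rho$, and split $g$ by the Cauchy
integral on the resulting smooth curve. This gives $g=v+\rho_*w$, where $v$
has only modes $n\leq1$ and $w$ only modes $n\geq-1$. Thus
$T(v)^\dagger\Omega=T(w)\Omega=0$, and (\ref{cov}) yields
$\chi_c'=ic\,(r_0-r(\rho,w))\chi_c$. The case $c=1$ identifies the
coefficient, so $\chi_c(t)=F(e^{it})^c$. The left side of (\ref{L0}) therefore
equals $F^c$ on $|s|=1$, and hence in the disc.

We can now pass from the energy to the weight. Normalize the Haar measure $dm$
of $G$ as $d^2z/\pi(1-|z|^2)^2$ on the disc, times the probability measure on
rotations.

\medskip
\noindent{\bf (I)} {\it Let $p_N$ be the probability of the weight $N$ in the
state $U(\gamma)\Omega$, and let $I=I(\gamma)$. For $0<s<1$,
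\be
\sum_{N\geq2}\frac{p_N\,s^N}{2N-1}=(1-s)\,e^{-cI/24}\int_G
\Big[\det\big(1-K_s(m\gamma)K_s(m\gamma)^\dagger\big)^{-c/2}-1\Big]dm.
\label{law}
\ee
For every $\gamma$ and $M\geq2$,
\be
e^{-cI/24}\leq\|\Pi_MU(\gamma)\Omega\|^2\leq e^{-cI/24}
\Big(1+\frac{\sqrt c}{40}\,I\,M^{3/2}\,e^{\pi\sqrt{cM/6}}\Big). \label{tail}
\ee
In the upper bound, $1/24$ cannot be increased and $\pi/\sqrt6$ cannot be
decreased, whatever polynomial in $I$ and $M$ is allowed as a prefactor.}
\medskip

Schur's relations in $R^{(N)}$ read
$\int_G|\la u,U(m)v\ra|^2dm=\|u\|^2\|v\|^2/(2N-1)$. Multiply by $s^{N+j}$,
with $u$ the unit vector of energy $N+j$, and sum over $j\geq0$. For any
$\psi$ in a direct sum of such representations, with components $\psi_N$ of
weight $N$, we obtain
\be
\int_G\la U(m)\psi,s^{L_0}U(m)\psi\ra\,dm
=\frac1{1-s}\sum_N\frac{s^N\|\psi_N\|^2}{2N-1}. \label{schur}
\ee
Taking for $\psi$ the part of $U(\gamma)\Omega$ orthogonal to $\Omega$, and
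using (\ref{L0}) for $m\gamma$, gives (\ref{law}).

The integrand is estimated in two steps. Since $\|K\|<1$, Horn's inequality
bounds the singular values of $K_s$ by
$\prod_{j\leq l}\sigma_j\leq\prod_{j\leq l}s^j$ for every $l$. The function
$-\log(1-e^{2x})$ is convex and increasing for $x<0$, so Weyl's majorization
lemma \cite{Simon} gives
\[
\det(1-K_sK_s^\dagger)^{-c/2}\leq Z(s):=\prod_{j\geq1}(1-s^{2j})^{-c/2}.
\]
Also $\|K_s\|\leq s$, whence
$-\log\det(1-K_sK_s^\dagger)\leq\|K_s\|_2^2/(1-s^2)$. By $e^x-1\leq xe^x$, the
integrand is at most $c\,Z(s)\|K_s(m\gamma)\|_2^2/(2(1-s^2))$.

The second step is to apply (\ref{schur}) again, now in Fock space. M\"obius
transformations preserve the vacuum and the particle number, so $K(\gamma)$
transforms under $G$ as a two-particle vector. Such vectors have weights
$N\geq2$. Since $\|K\|_2^2\leq I/12$ by (\ref{gauss}),
\[
\int_G\|K_s(m\gamma)\|_2^2\,dm\leq\frac{s^2\|K\|_2^2}{3(1-s)}
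\leq\frac{s^2I}{36(1-s)}.
\]
Consequently
\be
\sum_{N\geq2}\frac{p_N\,s^N}{2N-1}\leq
\frac{cI}{72}\,e^{-cI/24}\,\frac{s^2}{1-s^2}\,Z(s). \label{gen}
\ee
Put $s=e^{-\beta}$. Comparison with an integral gives
$\log Z\leq c\pi^2/(24\beta)$, and $s^2/(1-s^2)\leq1/(2\beta)$. Hence
\[
\sum_{2\leq N\leq M}p_N\leq\frac{cIM}{72\beta}
\exp\Big(-\frac{cI}{24}+\beta M+\frac{c\pi^2}{24\beta}\Big).
\]
The choice $\beta=\pi\sqrt{c/(24M)}$, together with (\ref{overlap}) and
$\sqrt{24}/(72\pi)<1/40$, proves (\ref{tail}).

Optimality is shown by thin ellipses. For $q=e^{-\tau}<1$, let $\Phi$ map the
inside of the curve $z+q/z$, $|z|=1$, conformally onto the disc, and define
$\gamma^{-1}(z)=\Phi(z+q/z)$. The Fock vector $U(\gamma)\Omega$ is annihilated
by the boson current smeared with $u\circ\gamma^{-1}$, for any $u$ holomorphic
on the closed disc. Now $z^j+q^jz^{-j}$ is a polynomial in $z+q/z$. Therefore
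$a_j+q^ja_j^\dagger$ annihilates this vector, so that $K=-q^\Lambda$ and
$I\sim\pi^2/\tau$ as $\tau\to0$. As $I$ is unbounded, the lower bound in
(\ref{tail}) shows that $1/24$ is optimal. Next take $s=e^{-\beta}$ and
$\tau=\beta^2$. From $N\leq L_0$ and (\ref{L0}),
\[
\sum_Ns^N\frac{p_N}{p_0}\geq Z(sq)
=\exp\Big((1+o(1))\frac{c\pi^2}{24\beta}\Big),\qquad\beta\to0.
\]
A bound $p_N/p_0\leq{\rm polynomial}(I,N)\,e^{a\sqrt{cN}}$ with $a>0$ would
make the sum at most $\exp((1+o(1))ca^2/(4\beta))$. This forces
$a\geq\pi/\sqrt6$, and (I) is proved.

One consequence is uniform over the whole group. For each $\delta>0$,
(\ref{tail}) gives
\be
N\geq(1-\delta)\frac{cI^2}{96\pi^2} \label{square}
\ee
with probability tending to one as $I\to\infty$. The order $I^2$ cannot be
improved, since for the ellipses (\ref{L0}) gives
$\la N\ra\leq\la L_0\ra=c\sum_jj/(e^{2\tau j}-1)\sim cI^2/(24\pi^2)$.

Let us now remove the restriction to the vacuum.

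\medskip
\noindent{\bf (II)} {\it For a sequence of diffeomorphisms $\gamma_\ell$, the
following are equivalent: $I(\gamma_\ell)\to\infty$; $U(\gamma_\ell)$ makes
$\Omega$ classical; $U(\gamma_\ell)$ makes every state classical;
$U(\gamma_\ell)\to0$ weakly.}
\medskip

Each of the last three conditions implies the first, by (\ref{overlap}). For
the converse, let $\Psi_K$ be the exponential vector in (\ref{gauss}). Then
$\la\Omega,L_n\Psi_K\ra$ vanishes for $n\leq1$, and for $n\geq2$
\[
|\la\Omega,L_n\Psi_K\ra|
=\frac12\Big|\sum_{j=1}^{n-1}\sqrt{j(n-j)}\,K_{j,n-j}\Big|\leq\frac{n^2}4.
\]
Differentiating (\ref{overlap}) at $c=1$, we find
$|\frac d{dt}I(\exp(tv)\gamma)|\leq12\sum_{n\geq2}n^2|v_n|$, uniformly in
$\gamma$. With $I(\gamma)=I(\gamma^{-1})$, it follows that
\[
\sup_\gamma|I(\eta'\gamma\eta)-I(\gamma)|<\infty
\]
whenever $\eta,\eta'$ are finite products of exponentials. If
$I(\gamma_\ell)\to\infty$, then (\ref{tail}) and (\ref{overlap}) give
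$\Pi_MU(\gamma_\ell)U(\eta)\Omega\to0$ and
$\la U(\eta')\Omega,U(\gamma_\ell)U(\eta)\Omega\ra\to0$. The vectors
$U(\eta)\Omega$ span a dense subspace and all the operators are contractions,
so (II) follows.

For a generator that does not depend on time, the criterion can be evaluated
completely.

\medskip
\noindent{\bf (III)} {\it Call a smooth real vector field $f\not\equiv0$
exceptional if one of the following holds:
\begin{itemize}
\item[(a)] $f$ has no zero;
\item[(b)] $f$ has exactly one zero, and $f''\neq0$ there;
\item[(c)] $f$ has exactly two zeros, with slopes $\lambda$ and $-\lambda$
for some $\lambda>0$, and ${\rm p.v.}\oint d\theta/f=0$.
\end{itemize}
If $f$ is not exceptional, $e^{itT(f)}$ makes every state classical as
$t\to\pm\infty$, and $T(f)$ has no eigenvector. If $f$ is exceptional, the
probability of $N=0$ in $e^{itT(f)}\Omega$ is bounded away from zero for all
$t$, and $T(f)$ has an eigenvector.}
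\medskip

Write $\varphi_t=\exp(tf)$. It is enough to show that $I(\varphi_t)$ is bounded
for exceptional $f$ and tends to infinity otherwise. The statements on $N$
then follow from (II) and (\ref{overlap}). Weak convergence to zero excludes
eigenvectors, whereas a survival probability bounded below produces one, by
Wiener's theorem.

Suppose that $f$ has a zero and that $I(\varphi_{t_\ell})$ is bounded along
some sequence $|t_\ell|\to\infty$. We use a zooming argument of the kind
familiar from the theory of quasiconformal groups \cite{Tukia}. Choose
$m_\ell\in G$ so that $h_\ell=m_\ell\varphi_{t_\ell}$ fixes three given
points. By (L1) and (L3) we may assume that $h_\ell\to h$ uniformly, with
$I(h)<\infty$. For each $t$,
\[
m_\ell\varphi_tm_\ell^{-1}=h_\ell\varphi_th_\ell^{-1}
\longrightarrow h\varphi_th^{-1}.
\]
The maps $\varphi_{t_\ell}$ shrink to zero length any closed arc on which
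$f\neq0$, so $m_\ell$ has no convergent subsequence in $G$. Along a
subsequence, therefore, $m_\ell^{-1}$ tends to a constant away from one point.
A $C^1$ diffeomorphism changes the cross-ratio of four points converging to a
common limit by a factor tending to one. Hence $h\varphi_th^{-1}$ preserves
cross-ratios, and it is the flow of a non-zero M\"obius field $g$. The map $h$
matches the zeros of $f$ with those of $g$, which has either one double zero
or two simple zeros of slopes $\pm\lambda$. Away from the zeros $h$ is smooth,
and on each arc
\be
\int^x\frac{d\theta}{f}=\int^{h(x)}\frac{d\theta}{g}+{\rm const}.
\label{time}
\ee

Exponentials of real $H^{1/2}$ functions are integrable. By (L2), $h'$ and
$1/h'$ thus belong to every $L^p$, $p<\infty$, and H\"older's inequality makes
$h$ and $h^{-1}$ H\"older continuous with every exponent below one. In angles
centred at a zero of $f$ and at its image, this says that
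$|h(x)|=|x|^{1+o(1)}$.

If the zero of $g$ is double, (\ref{time}) gives
$|\int^xd\theta/f|=|x|^{-1+o(1)}$. This excludes both a simple zero of $f$ and
$f=O(|x|^3)$, so we are in case (b).

If the zero of $g$ is simple, (\ref{time}) gives
$\int^xd\theta/f\sim\log|x|/g'(0)$, and hence $f'(0)=g'(0)=:\mu$. The smooth
coordinate $x\exp\int_0^x(\mu/f-1/\theta)\,d\theta$ linearizes $f$, and there
is a similar one for $g$. In these coordinates $h$ is multiplication by
constants $a_+,a_->0$ on the two sides of the zero. A piecewise smooth
function with a jump is not in $H^{1/2}$, so $a_+=a_-$, and $h$ is a smooth
diffeomorphism. Slopes and the principal value are smooth invariants (they are
those used in \cite{Hitchin}), and $g$ is conjugate to $\lambda\sin\theta$. We
are thus in case (c).

Conversely, each exceptional flow is conjugate to a M\"obius flow by some $h$
of finite energy. In case (a), the time coordinate conjugates it smoothly to
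rotations. In case (c), define $h$ by (\ref{time}) with $g=\lambda\sin\theta$,
choosing the constants so that $a_+=a_-$ at one zero. A change of variables
shows that at the other zero
$|\log(a_+/a_-)|=\lambda\,|{\rm p.v.}\oint d\theta/f|=0$, so $h$ is smooth. In
case (b) we may take $f\geq0$, with its zero at $0$, and use $g=1-\cos\theta$.
Near the zero $1/f=\alpha/x^2+\alpha'/x+{\rm smooth}$, with $\alpha>0$, and
(\ref{time}) becomes
\[
\tan\frac{h(x)}2=\frac{x}{\alpha-\alpha'x\log|x|-x\,b_\pm(x)},
\]
where $b_\pm$ are smooth up to $0$ on the two sides. Then $h'$ is continuous
and positive, and $h''=O(|\log|x||)$. Thus $\log h'\in H^1$, and (L2) applies.

In all three cases $\varphi_t=h^{-1}m_th$ with $m_t\in G$. So $C_{\varphi_t}$
is a product of three operators whose norms, and the Hilbert--Schmidt norms of
whose off-diagonal blocks, are bounded in $t$. This bounds
$I(\varphi_t)\leq12\|Y_{\varphi_t}\|_2^2$ and completes the proof of (III).

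The distinction is a fine one: $(1-\cos\theta)^2$ makes every state classical,
and $(1-\cos\theta)(2+\cos\theta)$ does not. For purely gravitational
generators, however, there are no exceptions. By the Sturm--Hurwitz theorem, a
non-zero $f$ with $f_0=f_{\pm1}=0$ changes sign at least four times. Therefore
{\it the flow of every non-zero smooth hermitian combination of the modes
$L_n$, $|n|\geq2$, makes every state classical.} This establishes the
direction proposed in \cite{JA}. It persists when the transformation is drawn
afresh at each step, with no restriction to a finite-dimensional subalgebra.

\medskip
\noindent{\bf (IV)} {\it Let $\eta_1,\eta_2,\dots$ be independent, identically
distributed random diffeomorphisms. Suppose that, with positive probability,
$\eta_1=\exp f$ with $f\not\equiv0$ not exceptional, as for any $U_n\neq1$.
Then ${\mathbb E}\|\Pi_MU(\eta_\ell\cdots\eta_1)\psi\|^2\to0$ for all $M$ and
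$\psi$.}
\medskip

The phases cancel in the representation $\sigma=U\otimes\overline U$. For the
contraction $P={\mathbb E}\,\sigma(\eta_1)$, (\ref{overlap}) gives
\[
{\mathbb E}\,e^{-cI(\eta_\ell\cdots\eta_1)/24}
=\la\Omega\otimes\overline\Omega,P^\ell\,\Omega\otimes\overline\Omega\ra.
\]
A contraction is the orthogonal sum of a unitary operator and of an operator
whose powers tend weakly to zero \cite{SNF}. For $v$ in the unitary part,
${\mathbb E}\|\sigma(\eta_1)v-Pv\|^2=\|v\|^2-\|Pv\|^2=0$. By separability,
almost every $\sigma(\eta_1)$ agrees with $P$ on that whole subspace. There
$P^\ell=\sigma(\exp\ell f)$ for some non-exceptional $f\not\equiv0$, and this
tends weakly to zero by (II) and (III). So
$I(\eta_\ell\cdots\eta_1)\to\infty$ in probability. Every subsequence has a
further one along which this holds almost surely, and (II) with dominated
convergence gives (IV).

Let us finally look at the transformations (\ref{Un}) themselves, for which
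$N$ is much larger than (\ref{square}) guarantees. After a rotation, which
commutes with $N$, we have $U_n=U(\varphi)$ with
$\varphi=\exp(-2k\sin n\theta)$ and $k=(k_n^2+k_{-n}^2)^{1/2}$. The attracting
points are $\theta_j=2\pi j/n$, with basins
$J_j=\{|\theta-\theta_j|<\pi/n\}$. Define
\be
T_n(g)=T(g)+\frac{c(n^2-1)}{48\pi}\oint g\,d\theta,\qquad
X_j=T_n\Big(1_{J_j}\cos^2\frac{n\theta}2\Big),\quad j=1,\dots,n. \label{X}
\ee
These test functions are not smooth, but a theorem of Carpi and Weiner
\cite{CW} covers them. If $\|g\|_*=\sum(1+|m|^{3/2})|g_m|$ is finite, then
$\|T(g)v\|\leq C\|g\|_*\|(1+L_0)v\|$, and for real $g$ the operator $T(g)$ is
essentially self-adjoint on the space ${\cal D}$ of finite-energy vectors.

\medskip
\noindent{\bf (V)} {\it The $X_j$ are strongly commuting, positive
self-adjoint operators with zero kernel. For every unit vector $\psi$, the law
of $e^{-2nk}N$ in the state $U_n\psi$ converges weakly, as $k\to\infty$, to
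the law in $\psi$ of
\be
W=2\Big(\sum_{i<j}X_iX_j\sin^2\frac{\pi(i-j)}n\Big)^{1/2}. \label{W}
\ee
This limit is a probability measure on $(0,\infty)$.}
\medskip

Put $\eps=e^{-2nk}$. The flow satisfies
$\tan(n\varphi/2)=\eps\tan(n\theta/2)$, so that
\[
\varphi'=\eps/w,\qquad w=\cos^2(n\theta/2)+\eps^2\sin^2(n\theta/2).
\]
The shift in (\ref{X}) absorbs the central term of all commutators with
$L_{\pm n}$. Hence, for smooth $g$,
\be
\eps\,U_n^\dagger T_n(g)U_n=T_n(g^\eps),\qquad g^\eps=(g\circ\varphi)\,w.
\label{geps}
\ee
As $\eps\to0$, $g^\eps$ tends uniformly to
$\sum_jg(\theta_j)1_{J_j}\cos^2(n\theta/2)$. Direct differentiation gives
\[
(g^\eps)'''=\varphi'\Big[\frac{\eps^2}{w}\,g'''\circ\varphi
+\Big(2w''-\frac{w'^2}{w}\Big)g'\circ\varphi\Big]+w'''\,g\circ\varphi .
\]
Since $w\geq\eps^2$, $w'^2\leq n^2w$ and $\oint\varphi'=2\pi$, this is bounded
in $L^1$. The Fourier coefficients of $g^\eps$ are thus $O(|m|^{-3})$
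uniformly, and the convergence also holds in $\|\cdot\|_*$. We conclude that
\be
\eps\,U_n^\dagger T(g)U_n\,v\longrightarrow\sum_jg(\theta_j)X_j\,v,
\qquad v\in{\cal D}. \label{conv}
\ee
For real $g$, ${\cal D}$ is a core for the limit, so resolvents and unitary
groups converge strongly.

Choose for $g$ the square $b_j$ of a real smooth function supported inside
$J_j$, with $b_j(\theta_j)=1$. The $b_j^\eps$ have disjoint supports, so the
unitary groups of the $T_n(b_j^\eps)$ commute, and so do those of the $X_j$.
The quantum energy inequality \cite{FH05} says that $T(b_j)$ is bounded below,
and (\ref{conv}) then gives $X_j\geq0$.

Suppose that $X_j\psi=0$ with $\psi\neq0$. If $\eps_\ell\to0$ fast enough, the
diffeomorphisms $\gamma_\ell=\exp(\ell\,b_j^{\eps_\ell})$ have two properties:
$U(\gamma_\ell)\psi\to\psi$ up to phases, and $\gamma_\ell(\theta_j)$ tends to
an endpoint of $J_j$. They fix every point outside $J_j$, so no subsequence
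converges uniformly to a homeomorphism. By (L3), $I(\gamma_\ell)\to\infty$,
and by (II), $U(\gamma_\ell)\to0$ weakly. This is a contradiction. The $X_j$,
and with them $W$, therefore have zero kernel.

It remains to pass from the generators to $N$. Let $A_\eps$, $B_\eps$ and
$N_\eps$ be $\eps\,U_n^\dagger(\cdot)U_n$ applied to $L_0$, $L_1$ and $N$. Set
\[
A=\sum_jX_j,\qquad B=\sum_je^{i\theta_j}X_j,\qquad
\hbox{so that}\quad W^2=A^2-B^\dagger B.
\]
By (\ref{conv}), $Q_\eps=(1+A_\eps)^{-1}$ tends strongly to $Q=(1+A)^{-1}$. By
(\ref{cas}), $S_\eps=B_\eps Q_\eps$ is a contraction. For $v\in{\cal D}$,
\[
S_\eps(1+A)v=B_\eps v+S_\eps(A-A_\eps)v\to Bv,\qquad
S_\eps^\dagger v=Q_\eps B_\eps^\dagger v\to QB^\dagger v.
\]
Both ${\cal D}$ and $(1+A){\cal D}$ are dense, so $S_\eps$ and its adjoint
converge strongly to $BQ$ and its adjoint. The Casimir relation (\ref{cas})
reads
\[
(N_\eps Q_\eps)^2=(1-Q_\eps)^2-S_\eps^\dagger S_\eps
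-\eps(A_\eps-N_\eps)Q_\eps^2,
\]
and the last term has norm at most $\eps$. The right side therefore tends
strongly to $(WQ)^2$. Taking square roots, the commuting pair
$(N_\eps Q_\eps,Q_\eps)$ of positive contractions converges strongly to
$(WQ,Q)$, and its joint law in $\psi$ converges weakly. Since $Q$ has zero
kernel, the law of the quotient $N_\eps$ converges to that of $W$. This proves
(V).

Formula (\ref{W}) is the invariant mass of $n$ massless particles in $2+1$
dimensions, with energies $X_j$ and directions $\theta_j$. It explains the
difference between the kinematical and the gravitational modes. For $n=1$ all
the energy goes in one direction, and this mass vanishes. For $n\geq2$ it does
not, and the non-commutativity length is asymptotically $Re^{-2nk}/W$ in law,
whatever the initial state.

The chance of remaining on a coarse hyperboloid is also explicit. The
operators $L_{\pm n}/n$ generate an $sl(2,{\mathbb R})$ for which $\Omega$ has
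lowest weight $c(n^2-1)/(24n)$. Hence
$|\la\Omega,U_n\Omega\ra|^2=(\cosh nk)^{-c(n^2-1)/(6n)}$, and (\ref{tail})
gives, for fixed $M$,
\[
\|\Pi_MU_n\Omega\|^2=\exp\Big(-\frac{c(n^2-1)}6\,k+O(\log k)\Big).
\]

Some matters are left open. The constant in (\ref{square}) is determined only
within a factor of four, and the limit law is proved only for the
transformations (\ref{Un}). Throughout, ``classical'' has the meaning it has
in \cite{JA}, namely $N\to\infty$. The differential geometry of a single fuzzy
hyperboloid is a separate question, for which we refer to \cite{JS}.

\end{document}
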